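\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theom}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hb}{\widehat{\mathfrak b}}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\Cg}{\mathfrak C}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\WG}{W^{\Gamma}(\lambda)}
\newcommand{\Dl}{D(1/a_0^\vee,\lambda)}

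\begin{document}

\title{Twisted Weyl modules are Demazure modules: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier and Kus proved that the graded local Weyl modules of a twisted current algebra are Demazure modules of level one, under a parity condition in type $A_{2l}^{(2)}$. We give a short proof which treats all types together. We show directly that no weight of the Weyl module is longer than the weight of its generator, and this inequality forces all the defining relations of the Demazure module. The argument needs no Garland identities and no previous results on Weyl modules in types $A_1^{(1)}$ or $A_2^{(2)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lie g$ be a simple complex Lie algebra. Local Weyl modules were introduced by Chari and Pressley \cite{CP01} as universal finite--dimensional highest weight modules for the loop algebra of $\lie g$. Their graded versions are modules for the current algebra $\lie g\otimes\C[t]$. For simply--laced $\lie g$ these are Demazure modules of level one, by \cite{CP01}, \cite{CL06} in type $A$ and by \cite{FoL07} in general. In the remaining untwisted types they are in general only filtered by such modules \cite{Na12}.

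Now let $\Gamma$ be generated by a non--trivial diagram automorphism of $\lie g$, with fixed point algebra $\lie g_0$ and twisted affine algebra $\hg$. Every dominant integral weight $\lambda$ of $\lie g_0$ defines a graded local Weyl module $\WG$ for the twisted current algebra $(\lie g\otimes\C[t])^\Gamma$. This paper gives a simpler proof of the main theorem of Fourier and Kus \cite[Section 5]{FK13}, from which they derive their dimension and character formulas.

\begin{theom}
If $\hg$ is of type $A_{2l}^{(2)}$, assume that $\lambda(\al_l^\vee)$ is odd. In the other twisted types let $\lambda$ be arbitrary. Then $\WG$ is isomorphic to the level one Demazure module $\Dl$.
\end{theom}

The proof in \cite{FK13} follows the plan of \cite{FoL07}. Demazure modules have a presentation due to Joseph, Polo and Mathieu (\cite{Jo85}, \cite{Po89}, \cite{Ma89}), and the problem is to show that its relations hold in $\WG$. This is reduced to subalgebras of rank one. For $\lie{sl}_2\otimes\C[t]$ the theorem is then quoted from \cite{CP01}, \cite{CL06}. Type $A_2^{(2)}$ is settled in a section of its own, using identities in the enveloping algebra, maps between Weyl modules and a bound on degrees. The same plan is used for the hyperspecial current algebra in \cite{CIK15}. Another way to the relations is through the simplified presentations of \cite{CV15} and \cite{KV16}. These rest on Garland's identities \cite{Ga78}, on a more involved analogue for $A_2^{(2)}$, and on rearrangements of the resulting sums. Feigin and Makedonskyi \cite{FM17} study twisted Weyl modules by means of alcove paths and computations in ranks one and two. They also find the dimension in the even case excluded above.

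We keep the general presentation of Demazure modules as the starting point. It is the only result we quote beyond textbook facts on Kac--Moody algebras. Everything concerning Weyl modules is replaced by one inequality. Regard $\WG$ as a module of level one, and let $\hl$ be the affine weight of its generator. We prove that
\begin{equation}\label{intro}
\langle\nu,\nu\rangle\le\langle\hl,\hl\rangle\quad\text{for every affine weight $\nu$ of $\WG$.}
\end{equation}
The relations to be checked assert the vanishing of vectors whose weights violate \eqref{intro}, so the theorem follows. To prove \eqref{intro} we show that any counterexample produces another one with a higher $\lie g_0$-weight. This requires only that a single PBW coefficient is non--zero. We do not compute the coefficient. Instead we see that it is non--zero by acting on an extremal vector.

Several ingredients have precursors. The study of Demazure modules through the lengths of weights goes back to Polo \cite{Po89} and van der Kallen \cite{vdK89}. Obtaining the relations from Weyl group symmetry and a bound on degrees is the method used for $A_2^{(2)}$ in \cite[Section 7]{FK13}. Lemma~\ref{key} is a weak, qualitative form of the identities of Garland type used in \cite{CP01}, \cite{CFS08} and \cite{FK13}. The inequality \eqref{intro} itself is immediate once the theorem is known. What is new here, as far as we know, is its direct proof.

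Section~\ref{section2} fixes the notation, and Section~\ref{section3} contains the lemma on the PBW coefficient. In Section~\ref{section4} we introduce the two families of modules. The inequality and the theorem are proved in Section~\ref{section5}.

\section{The twisted affine Kac--Moody algebras}\label{section2}

\subsection{Notation}
The facts in this section can be found in \cite{K90}. Let $\sigma$ be a diagram automorphism of $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ of order $m\in\{2,3\}$, let $\Gamma=\langle\sigma\rangle$, and let $\lie g_s$ be the eigenspace of $\sigma$ for the eigenvalue $e^{2\pi is/m}$. For the simple Lie algebra $\lie g_0=\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$ we write $\Phi_0\supset\Phi_0^+$ for the roots and positive roots, $\al_1,\dots,\al_l$ for the simple roots, and $Q_0^+$ for their $\Z_{\ge0}$-span. The fundamental weights are $\omega_1,\dots,\omega_l$, and $P_0\supset P_0^+$ are the integral and dominant integral weights. The Weyl group is $W_0$, with longest element $w_0$.

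The twisted affine algebra and its standard subalgebras are
$$
\hg=\bigoplus_{s\in\Z}(\lie g_s\otimes t^s)\oplus\C c\oplus\C d,\qquad
\hh=\lie h_0\oplus\C c\oplus\C d,\qquad
\hn=\lie n_0^+\oplus\bigoplus_{s>0}(\lie g_s\otimes t^s),\qquad
\hb=\hh\oplus\hn .
$$
Here $d=t\frac{d}{dt}$, and $c=\sum_{i=0}^l a_i^\vee\al_i^\vee$ is the canonical central element. We number the vertices as in \cite{FK13}. Thus $a_0^\vee=1$ except in type $A_{2l}^{(2)}$. In that type $\lie g_0$ is of type $B_l$, with $\al_l$ short (also for $l=1$), and
$$c=2\al_0^\vee+\dots+2\al_{l-1}^\vee+\al_l^\vee .$$

Let $\widehat W$ be the Weyl group of $\hg$, let $\delta$ be the minimal positive imaginary root, and let $\Lambda_0$ be the fundamental weight of the vertex $0$. We extend elements of $\lie h_0^*$ by zero on $c$ and $d$. All weights below lie in the real span of $P_0$, $\Lambda_0$ and $\delta$. The \emph{level} of a weight $\mu$ is $\mu(c)$, and $\bar\mu$ denotes its restriction to $\lie h_0$. We call $\mu$ \emph{integral} if $\mu(\al_i^\vee)\in\Z$ for $0\le i\le l$. If $\bar\mu\in P_0$ and $\mu(c)\in\Z$, then the expression for $c$ shows:
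\begin{equation}\label{integral}
\mu\text{ is integral}\iff \hg\text{ is not of type }A_{2l}^{(2)},\ \text{ or }\ \mu(\al_l^\vee)\equiv\mu(c)\pmod 2 .
\end{equation}

\subsection{Roots and the invariant form}\label{roots}
Let $\langle\cdot,\cdot\rangle$ be the standard $\widehat W$-invariant form on $\hh^*$, normalized by $\langle\mu,\delta\rangle=\mu(c)$, and put $|\mu|^2=\langle\mu,\mu\rangle$. The imaginary roots are the non--zero integer multiples of $\delta$. The real roots are the following, where $\al$ runs through $\Phi_0$ (see \cite[Chapters 6 and 8]{K90}):
$$
\begin{array}{ll}
\al+r\Z\delta &\text{if } |\al|^2=2r,\ r\in\{1,m\},\\[2pt]
\al+\Z\delta\ \text{ and }\ 2\al+(2\Z+1)\delta\quad &\text{if } |\al|^2=1.
\end{array}
$$
The second line occurs exactly for the short roots of $\lie g_0$ in type $A_{2l}^{(2)}$. For a real root $\beta$ let $X_\beta$ span its root space. For every weight $\mu$ and every $n\in\Z$ we have
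\begin{equation}\label{norm}
|\mu+n\beta|^2-|\mu|^2=n\,\bigl(n+\mu(\beta^\vee)\bigr)\,|\beta|^2 .
\end{equation}

\subsection{Extremal weights}\label{extremal}
An integral weight $\eta$ of positive level is $\widehat W$-conjugate to a unique dominant integral weight $\Lambda$ \cite[Propositions 3.12 and 5.8]{K90}. We write $L(\eta)$ for the irreducible module of highest weight $\Lambda$. It is integrable, and its $\eta$-weight space is a line $\C v_\eta$. We use two properties of $L=L(\eta)$.
\begin{enumerate}
\item[(L1)] Every weight $\mu$ of $L$ satisfies $|\mu|^2\le|\eta|^2$ \cite[Proposition 11.4]{K90}.
\item[(L2)] If $\mu$ is integral, $\beta$ is a real root and $n=\mu(\beta^\vee)\ge0$, then $X_\beta^n:L_{\mu-n\beta}\to L_\mu$ is bijective. This holds by the representation theory of $\lie{sl}_2$.
\end{enumerate}

\section{The twisted current algebra and a PBW coefficient}\label{section3}

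The twisted current algebra is the graded subalgebra
$$\Cg=(\lie g\otimes\C[t])^\Gamma=\bigoplus_{s\ge0}\lie g_s\otimes t^s$$
of $\hg$. The triangular decomposition of $\lie g$ gives $\Cg=\Cg^-\oplus\Cg^0\oplus\Cg^+$. We write $\Cg^0_{>0}$ for the part of $\Cg^0$ of positive degree, and we put
$$\lie p=\Cg\oplus\C c\oplus\C d=\hb\oplus\lie n_0^- .$$

The roots of $\Cg^-$ can be listed by one formula. For $\al\in\Phi_0^+$ and $k\in\Z_{\ge0}$ set
$$
\g_k=\g_k(\al)=p_k\Bigl(\frac{k|\al|^2}{2}\,\delta-\al\Bigr),\qquad
p_k=\begin{cases}2&\text{if $|\al|^2=1$ and $k$ is odd,}\\ 1&\text{otherwise.}\end{cases}
$$
By Section~\ref{roots}, the vectors $X_{\g_k(\al)}$ form a basis of $\Cg^-$. Since $|\g_k|^2=p_k^2|\al|^2$, every weight $\mu$ satisfies
\begin{equation}\label{coroot}
\mu(\g_k^\vee)=\frac{k\,\mu(c)-\mu(\al^\vee)}{p_k}.
\end{equation}

\begin{lem}\label{key}
Let $\al\in\Phi_0^+$ and $k\ge1$. Define integers $a=(k-1)p_k$ and $b=kp_k/p_1$, so that $\g_k=a\al+b\g_1$. Then
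\begin{equation}\label{pbw}
X_\al^{\,a}X_{\g_1}^{\,b}=\kappa\,X_{\g_k}+\sum_{j=1}^{k-1}X_{\g_j}u_j
\end{equation}
for some scalar $\kappa\ne0$ and some $u_j\in U(\hn)$ of weight $\g_k-\g_j$.
\end{lem}

\begin{proof}
Let $\lie a\subseteq\hn$ be the subalgebra spanned by the root spaces of the positive roots in the plane $\R\al+\R\delta$. Each of these roots is either some $\g_j$ with $j\ge1$ or a non--negative combination of $\al$ and $\delta$. Consider the linear form $f$ on the plane with $f(\delta)=1$ and $f(\al)=k|\al|^2/2$. It vanishes on $\g_k$ and is positive on all roots of $\lie a$ other than $\g_1,\dots,\g_k$.

Order a basis of root vectors of $\lie a$ so that $X_{\g_1},\dots,X_{\g_{k-1}}$ come first. A PBW monomial of weight $\g_k$ either begins with one of these vectors or contains none of them. In the second case, applying $f$ to its weight shows that it equals $X_{\g_k}$. This gives \eqref{pbw} with some $\kappa\in\C$.

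To see that $\kappa\ne0$, choose an integral weight $\eta$ with
$$\eta(c)=p_k,\qquad \eta(\al^\vee)=a .$$
For its existence we may conjugate by $W_0$ and assume $\al=\al_i$. Then take $\bar\eta=a\omega_i+\omega_l$ if $\hg$ is of type $A_{2l}^{(2)}$ and $i<l$, and $\bar\eta=a\omega_i$ otherwise. Condition \eqref{integral} holds, because in type $A_{2l}^{(2)}$ we have $p_k=1$ for $i<l$, while $a-p_k=(k-2)p_k$ is even for $i=l$.

From \eqref{coroot} we get
$$
(\eta-a\al)(\g_1^\vee)=\frac{p_k+a}{p_1}=b,\qquad\quad
\eta(\g_j^\vee)=\frac{(j-k+1)\,p_k}{p_j}\le0\quad\text{for } j<k .
$$
Let $L=L(\eta)$. By the first formula and (L2), both maps in
$$
L_{\eta-\g_k}\xrightarrow{\ X_{\g_1}^{\,b}\ }L_{\eta-a\al}\xrightarrow{\ X_\al^{\,a}\ }L_\eta\neq0
$$
are bijective. So the left side of \eqref{pbw} does not annihilate $L_{\eta-\g_k}$. By the second formula and \eqref{norm}, we have $|\eta-\g_j|^2>|\eta|^2$ for $j<k$. Hence $u_jL_{\eta-\g_k}\subseteq L_{\eta-\g_j}=0$ by (L1), and the sum over $j$ in \eqref{pbw} annihilates $L_{\eta-\g_k}$. Therefore $\kappa\ne0$.
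\end{proof}

\section{Demazure modules and graded Weyl modules}\label{section4}

For $\lambda\in P_0^+$ put
$$\hl=\lambda+\Lambda_0/a_0^\vee .$$
This weight has level one. By \eqref{integral}, it is integral unless $\hg$ is of type $A_{2l}^{(2)}$ and $\lambda(\al_l^\vee)$ is even. The hypothesis of the theorem thus says precisely that $\hl$ is integral.

\subsection{Demazure modules and their presentation}

\begin{defn}
The \emph{Demazure module} of an integral weight $\eta$ of positive level is the finite--dimensional $\hb$-module $U(\hb)v_\eta\subseteq L(\eta)$. If $\hl$ is integral, the Demazure module of $w_0\hl=w_0\lambda+\Lambda_0/a_0^\vee$ is denoted by $\Dl$.
\end{defn}

The following presentation is due to Joseph \cite[Theorem 3.4]{Jo85} and Polo \cite[Proposition 2.1]{Po89} in finite type. Mathieu \cite[Lemme 26]{Ma89} extended it to symmetrizable Kac--Moody algebras.

\begin{prop}\label{presentation}
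Let $\eta$ be an integral weight of positive level. The annihilator of $v_\eta$ in $U(\hb)$ is the left ideal generated by
\begin{enumerate}
\item the elements $h-\eta(h)$, for $h\in\hh$;
\item the root spaces $\hg_{s\delta}$, for $s>0$;
\item the powers $X_\beta^{\,n_\beta}$ with $n_\beta=\max\{0,-\eta(\beta^\vee)\}+1$, for the positive real roots $\beta$.
\end{enumerate}
\end{prop}

\subsection{Weyl modules and their first properties}

\begin{defn}
For $\lambda\in P_0^+$, the \emph{graded local Weyl module} $\WG$ is the $\Cg$-module with one generator $w_\lambda$ and the relations
$$
(\Cg^+\oplus\Cg^0_{>0})\,w_\lambda=0,\qquad
hw_\lambda=\lambda(h)w_\lambda\quad(h\in\lie h_0),\qquad
X_{-\al}^{\,\lambda(\al^\vee)+1}w_\lambda=0\quad(\al\in\Phi_0^+).
$$
\end{defn}

The relations are homogeneous, so $\WG$ is graded, with $w_\lambda$ in degree $0$. We let $d$ act by the degree and $c$ by $1$. Then $\WG$ is a $\lie p$-module and $w_\lambda$ has weight $\hl$. From now on, weights of $\WG$ are taken with respect to $\hh$.

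The PBW theorem gives $\WG=U(\Cg^-)w_\lambda$. So every weight $\nu$ satisfies $\bar\nu\in\lambda-Q_0^+$, and
\begin{equation}\label{span}
\WG_\nu=\sum_{\al\in\Phi_0^+}\ \sum_{k\ge0}X_{\g_k(\al)}\,\WG_{\nu-\g_k(\al)}\qquad\text{for }\nu\ne\hl .
\end{equation}
By the defining relations, $U(\lie g_0)w_\lambda$ is finite--dimensional. The adjoint action of $\lie g_0$ on $U(\Cg)$ is locally finite, so $\WG$ is a sum of finite--dimensional $\lie g_0$-modules. Since $\lie g_0$ commutes with $c$ and $d$, the set of weights of $\WG$ is $W_0$-stable.

\begin{lem}\label{quotient}
If $\hl$ is integral, then $\Dl$ is stable under $\lie p$ and is a quotient of the $\lie p$-module $\WG$.
\end{lem}

\begin{proof}
By (L1) and \eqref{norm}, $\lie n_0^-$ annihilates $v_{w_0\hl}$. Hence $\Dl=U(\lie p)v_{w_0\hl}$, and $v_{w_0\hl}$ generates a finite--dimensional simple $\lie g_0$-module with highest weight vector $v_{\hl}$. So $v_{\hl}$ generates $\Dl$ over $\lie p$ and satisfies the last two relations of $w_\lambda$. If $\beta=\bar\beta+s\delta$ is a root of $\Cg^+\oplus\Cg^0_{>0}$, then
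$$|\hl+\beta|^2-|\hl|^2=2\langle\lambda,\bar\beta\rangle+2s+|\bar\beta|^2>0 .$$
By (L1), the first relation holds as well.
\end{proof}

\section{Identification of Weyl modules with Demazure modules}\label{section5}

\begin{prop}\label{bound}
Let $\lambda\in P_0^+$. Every weight $\nu$ of $\WG$ satisfies $|\nu|^2\le|\hl|^2$.
\end{prop}

\begin{proof}
Write $M=\WG$. Suppose that some weight $\nu$ has $|\nu|^2>|\hl|^2$, and choose it so that the height of $\lambda-\bar\nu$ is minimal. Then
\begin{equation}\label{minimal}
|\nu'|^2<|\nu|^2\quad\text{for every weight $\nu'$ of $M$ with }\ \overline{\nu'}-\bar\nu\in Q_0^+\setminus\{0\}.
\end{equation}
By \eqref{span} there are $\al\in\Phi_0^+$ and $k\ge0$ with $X_{\g_k}M_{\nu-\g_k}\ne0$. Fix such an $\al$, take the least such $k$, and put $n=\nu(\al^\vee)$.

The weight $s_\al\nu=\nu-n\al$ has the same length as $\nu$, so \eqref{minimal} gives $n\ge0$. Next apply \eqref{minimal} to $\nu'=\nu-\g_k$. By \eqref{norm} this gives $\nu(\g_k^\vee)>1$. Since $\nu$ has level one, \eqref{coroot} turns this into $k-n>p_k$. Hence
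$$k-1>n\ge0 .$$
So Lemma~\ref{key} applies, and its exponent $a=(k-1)p_k$ is greater than $n$.

Choose $v\in M_{\nu-\g_k}$ with $X_{\g_k}v\ne0$. For $j<k$ we have $X_{\g_j}u_jv\in X_{\g_j}M_{\nu-\g_j}=0$ by the choice of $k$. Thus \eqref{pbw} gives
$$X_\al^{\,a}X_{\g_1}^{\,b}v=\kappa X_{\g_k}v\ne0 .$$
In particular $X_{\g_1}^{\,b}v\neq0$, so $\nu-a\al$ is a weight of $M$. Then so is
$$\nu'=s_\al(\nu-a\al)=\nu+(a-n)\al .$$
By \eqref{norm} we have $|\nu'|^2-|\nu|^2=a(a-n)|\al|^2>0$. This contradicts \eqref{minimal}.
\end{proof}

\begin{thm}\label{mainthm}
Let $\hg$ be of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ or $A_{2l}^{(2)}$, and let $\lambda\in P_0^+$. In type $A_{2l}^{(2)}$ assume that $\lambda(\al_l^\vee)$ is odd. Then there is an isomorphism of graded $\Cg$-modules
$$\WG\cong\Dl .$$
\end{thm}

\begin{proof}
The weight $\hl$ is integral, so Lemma~\ref{quotient} gives a surjection of $\lie p$-modules $\WG\to\Dl$. It remains to show that $\dim\WG\le\dim\Dl$.

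Put $\eta=w_0\hl$, and let $v$ be a lowest weight vector of the simple $\lie g_0$-module $U(\lie g_0)w_\lambda$. It has weight $\eta$ and is annihilated by $\lie n_0^-$. Hence $\WG=U(\lie p)v=U(\hb)v$. For $s>0$ and for a positive real root $\beta$ we have
$$
|\eta+s\delta|^2-|\eta|^2=2s>0,\qquad
|\eta+n_\beta\beta|^2-|\eta|^2=n_\beta\bigl(n_\beta+\eta(\beta^\vee)\bigr)|\beta|^2>0 .
$$
Since $|\eta|^2=|\hl|^2$, Proposition~\ref{bound} shows that neither $\eta+s\delta$ nor $\eta+n_\beta\beta$ is a weight of $\WG$. So $v$ is annihilated by all the generators listed in Proposition~\ref{presentation}. Therefore $\WG$ is a quotient of the finite--dimensional $\hb$-module $\Dl$, as required.
\end{proof}

\begin{rem}
The proofs apply unchanged when $\lie g$ is simply--laced and $\sigma$ is the identity. In that case $|\al|^2=2$ and $p_k=1$ throughout. They therefore also give the untwisted isomorphism of \cite{CL06} and \cite{FoL07}, including the case of $\lie{sl}_2$ on which the earlier reductions to rank one depend.

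In the untwisted types that are not simply--laced, Proposition~\ref{presentation} still holds, but the isomorphism fails in general \cite{Na12}. Our argument stops there at \eqref{coroot}: for a short root $\al$, the coroot of $k\delta-\al$ is $2kc-\al^\vee$ or $3kc-\al^\vee$.
\end{rem}

\begin{thebibliography}{FoL07}

\bibitem[CFS08]{CFS08} V.~Chari, G.~Fourier and P.~Senesi, \emph{Weyl modules for the twisted loop algebras}, J. Algebra \textbf{319} (2008), 5016--5038.

\bibitem[CIK15]{CIK15} V.~Chari, B.~Ion and D.~Kus, \emph{Weyl modules for the hyperspecial current algebra}, Int. Math. Res. Not. (2015), 6470--6515; arXiv:1403.5285.

\bibitem[CL06]{CL06} V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\lie{sl}_{r+1}$}, Adv. Math. \textbf{207} (2006), 928--960.

\bibitem[CP01]{CP01} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

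\bibitem[CV15]{CV15} V.~Chari and R.~Venkatesh, \emph{Demazure modules, fusion products and $Q$-systems}, Comm. Math. Phys. \textbf{333} (2015), 799--830.

\bibitem[FM17]{FM17} E.~Feigin and I.~Makedonskyi, \emph{Generalized Weyl modules for twisted current algebras}, Theoret. and Math. Phys. \textbf{192} (2017), 1184--1204; arXiv:1606.05219.

\bibitem[FK13]{FK13} G.~Fourier and D.~Kus, \emph{Demazure modules and Weyl modules: The twisted current case}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6037--6064; arXiv:1108.5960.

\bibitem[FoL07]{FoL07} G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007), 566--593.

\bibitem[Ga78]{Ga78} H.~Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978), 480--551.

\bibitem[Jo85]{Jo85} A.~Joseph, \emph{On the Demazure character formula}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 389--419.

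\bibitem[K90]{K90} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KV16]{KV16} D.~Kus and R.~Venkatesh, \emph{Twisted Demazure modules, fusion product decomposition and twisted $Q$-systems}, Represent. Theory \textbf{20} (2016), 94--127; arXiv:1409.1201.

\bibitem[Ma89]{Ma89} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. \textbf{69} (1989), 37--60.

\bibitem[Na12]{Na12} K.~Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. \textbf{229} (2012), 875--934.

\bibitem[Po89]{Po89} P.~Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque \textbf{173--174} (1989), 281--311.

\bibitem[vdK89]{vdK89} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. \textbf{201} (1989), 19--31.

\end{thebibliography}

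\end{document}
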